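\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\tr{\mathrm{tr}\,}
\def\Mat{\mathrm{Mat}}
\def\ri{\mathrm{i}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\fa{\mathfrak{a}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\noi{\noindent}

\begin{document}

\begin{center}
{\Large\bf Ultralocal lattice regularization\\[2mm] of the principal chiral model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct integrable lattice regularizations of the compact principal chiral model and of the $O(d)$ sigma model which keep the canonical Poisson structure. The Lax matrix of the field theory is non-ultralocal, but our lattice Lax matrices, which are twice as large, obey the ultralocal Sklyanin relation. For the target $U(n)$ we find a nearest neighbour chain with a non-negative Hamiltonian. We prove that its solutions of bounded energy converge to those of the field theory and that its transfer matrix yields the Zakharov--Mikhailov monodromy. A second construction, in discrete time, covers all classical compact symmetric spaces, in three series up to a circle factor.
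\end{abstract}

\section{Introduction}

The principal chiral model and the sigma models on symmetric spaces have been known to be integrable since the seventies \cite{Po,ZM}. Their conserved charges come from the monodromy of the Lax matrix
\be \A(\la)=\frac{j_1+\la j_0}{1-\la^2},\qquad j_0=g^{-1}\partial_tg,\quad j_1=g^{-1}\partial_\sigma g.\label{lax}\ee
The usual way from a Lax matrix to a quantum theory passes through a lattice. Each site $x$ should carry a matrix $L_x(u)$ with the ultralocal brackets of Sklyanin \cite{FT},
\be \{L_x(u)\stackrel{\otimes}{,}L_y(v)\}=\frac{\delta_{xy}}{v-u}\,[C,L_x(u)\otimes L_x(v)],\label{skl}\ee
where $C$ is a Casimir tensor. For sigma models the usual construction of $L_x$ fails. The canonical bracket of $\A$ with itself contains the derivative of a delta function. The parallel transports along adjacent intervals therefore have ambiguous brackets, and the natural prescription for them violates the Jacobi identity \cite{Ma}.

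\medskip

\noi The classical part of this \emph{non-ultralocality problem} is to find a lattice Lax matrix whose brackets guarantee commuting charges and whose continuum limit gives back (\ref{lax}), without changing the Poisson structure of the model. Statements of the problem can be found in the introductions of \cite{DMV,DKLMV}.

\medskip

\noi Several ways around it have been explored. Faddeev and Reshetikhin \cite{FR} replaced the canonical bracket by a different, degenerate one. Their method was extended to symmetric spaces in \cite{STS,DMV} by means of the quadratic algebras of \cite{FM}. For Hermitian symmetric and para-complex targets, a gauge transformation makes the continuum Lax matrix ultralocal \cite{By,BZ,DKLMV}, although for compact targets it spoils the reality conditions. Related results for deformed models appear in \cite{BKL}, and the systematic discretization of \cite{ASY} starts from ultralocal theories. The field equations themselves have various integrable discretizations, see \cite{Or,DMH}. The closest precedent of our result is Polyakov's non-Abelian Toda chain \cite{BMRL}. It has a $2n\times2n$ Lax matrix and tends to the chiral model on $GL(n)$, but its equations do not preserve the compact subgroup $U(n)$. To our knowledge, the problem for the compact principal chiral model has remained open.

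\medskip

\noi In this paper we solve it for the classical groups and symmetric spaces. The Lax matrix is of size $2n\times 2n$ when $g$ is of size $n\times n$, and it reads
\be L_x(u)=(u+d_x+\mu_x)\,\eta,\qquad \eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad u=\la+\la^{-1}.\label{A}\ee
Here $d_x$ is a real constant and $\mu_x$ is the moment map of a non-compact Lie algebra acting at the site $x$. The field theory lives on the double cover $\la\mapsto u$ of the lattice spectral plane, and (\ref{lax}) appears as one diagonal block of (\ref{A}). We realize (\ref{A}) in two ways. The choice $\mu_x^2=-1$ gives a Hamiltonian chain whose entire low energy sector is the sigma model. It applies to $U(n)$, $U(n)/O(n)$, $U(2m)/Sp(m)$ and $(S^1\times S^{d-1})/\bZ_2$. The choice $\mu_x^2=0$ gives a canonical evolution in discrete time. It applies also to $SO(n)$, $Sp(m)$, the spheres, the Grassmannians and the remaining classical symmetric spaces.

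\medskip

\noi The algebraic ingredients are familiar. The matrix (\ref{A}) is that of a twisted Heisenberg magnet, and the local Hamiltonian is extracted from it as in \cite{IK,FT}. Discrete time magnets on Grassmannians were studied in \cite{KIP}. Formal derivations of sigma models as low energy limits go back to \cite{Ha}, see also \cite{SW,EST}. What we add is a choice of magnets for which the symplectic form, the solutions and the Lax matrix all provably converge to those of the compact sigma model. Our results are classical, and ``integrable'' is meant in the sense of (\ref{skl}). We do not study the continuum limit of the quantized lattice.

\medskip

\noi Section 2 describes the targets and collects three lemmas. In Section 3 we define the Hamiltonian chain and prove its integrability, and in Section 4 we take its continuum limit. Section 5 treats the space-time lattice. In Section 6 we go through the particular models.

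\section{Sigma models and triple systems}

We write $\Mat$ for the complex $n\times n$ matrices, with the scalar product $\langle X,Y\rangle=\mathrm{Re}\,\tr X^\dagger Y$ and the norm $|X|$. The symbol $\delta$ denotes the de Rham differential on a phase space.

\medskip

\noi A \emph{triple system} is a real subspace $V\subset\Mat$ such that $XY^\dagger X\in V$ for all $X,Y\in V$. By polarization and by induction, $V$ then contains
\be XY^\dagger Z+ZY^\dagger X\quad\text{and}\quad X(Y^\dagger X)^k,\qquad X,Y,Z\in V,\quad k\geq0.\label{tri}\ee
We assume that $V$ meets $U(n)$, and our target $M$ is a connected component of $V\cap U(n)$. The main example is $V=\Mat$, $M=U(n)$. For $g\in M$, let $\fa_g$ be the space of anti-Hermitian elements of $g^{-1}V$. We shall use the Cayley transform
\be f(g,h)=2\,\frac{g^{-1}h-1}{g^{-1}h+1}=-f(h,g).\ee
The following facts are classical \cite{Lo}.

\medskip

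\noi{\bf Lemma 1}: {\it The space $g^{-1}V$ is closed under $\dagger$ and under real polynomials of one variable. The map $f(g,\cdot)$ is a bijection from $\{h\in M:\det(g+h)\neq0\}$ onto $\fa_g$. The set $M$ is a totally geodesic submanifold of $U(n)$, and $T_gM=g\fa_g$. If $V$ is a complex subspace, then $M=V\cap U(n)$.}

\begin{proof}
The space $g^{-1}V$ is a triple system containing $1$, so (\ref{tri}) gives the first claim. Real rational functions of a matrix, and its exponential, are real polynomials in it. Hence the Cayley transform and its inverse preserve $g^{-1}V$, and the geodesics $ge^{tX}$, $X\in\fa_g$, stay in $M$. If $V$ is complex, complex polynomials are allowed too, so every unitary element of $g^{-1}V$ has a logarithm in $\fa_g$.
\end{proof}

\noi We write the points of $T^*M$ as $(g,p)$ with $p\in\fa_g$. The canonical one-form is $\langle p,g^{-1}\delta g\rangle$.

\medskip

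\noi The sigma model describes maps $g(t,\sigma)\in M$, $\sigma\in\bR/\bZ$. Its canonical one-form and its energy are
\be \Theta=\int_0^1\langle j_0,g^{-1}\delta g\rangle\,d\sigma,\qquad \mathcal E=\frac12\int_0^1(|j_0|^2+|j_1|^2)\,d\sigma.\label{can}\ee
Since $M$ is totally geodesic, the field equation is that of the $U(n)$ model, $\partial_tj_0=\partial_\sigma j_1$, or equivalently
\be \partial_tJ_0=\partial_\sigma J_1,\qquad J_\nu=gj_\nu g^{-1}.\label{eom}\ee
The parallel transport is defined by $\partial_\sigma\Psi_\la=\Psi_\la\A(\la)$, $\Psi_\la(0)=1$. The conserved charges are the traces of the powers of the monodromy $\Psi_\la(1)$.

\medskip

\noi A \emph{finite energy solution} is a continuous $g$ whose first derivatives lie in $L^\infty_tL^2_\sigma$ and which satisfies (\ref{eom}) in the sense of distributions. Its currents are weakly continuous in $t$. The next lemma is a special case of \cite{Zh}, and we include a short proof.

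\medskip

\noi{\bf Lemma 2}: {\it A finite energy solution conserves $\mathcal E$ and is determined by $g$ and $j_0$ at $t=0$.}

\begin{proof}
Put $J_\pm=J_0\pm J_1$. Equation (\ref{eom}) and the Maurer--Cartan identity give $(\partial_t\mp\partial_\sigma)J_\pm=\frac12[J_\mp,J_\pm]$. The right hand side is locally integrable, so $J_\pm$ is absolutely continuous along almost every characteristic. Its norm is constant there, thus $|J_\pm|=a_\pm(\sigma\pm t)$ with $a_\pm\in L^2$. This proves the conservation of $\mathcal E$.

Let $\Delta_\pm$ be the differences of the currents of two solutions with the same data. Since $[J_\mp,\Delta_\pm]$ is orthogonal to $\Delta_\pm$, we have $(\partial_t\mp\partial_\sigma)|\Delta_\pm|\leq a_\pm|\Delta_\mp|$. Let $K\leq2$ be the least constant such that $|\Delta_\pm|\leq Ka_\pm$ almost everywhere for $0\leq t\leq t_1\leq\frac12$. Integration along the characteristics gives $K\leq K\sqrt{t_1}\max_\pm\|a_\pm\|_{L^2}$. Hence $K=0$ for a time $t_1$ depending only on $\mathcal E$. We conclude by iterating in both time directions.
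\end{proof}

\noi We now introduce the Lie algebra which underlies (\ref{A}). Put
\be \xi(Y)=\begin{pmatrix}0&Y^\dagger\\Y&0\end{pmatrix},\qquad \G=\xi(V)\oplus[\xi(V),\xi(V)]\subset su(n,n).\ee
By (\ref{tri}), $\G$ is a real Lie algebra. It is closed under $\dagger$, so the real form $\tr XY$ is non-degenerate on it. Let $C$ be the corresponding Casimir tensor, viewed as an operator on $\bC^{2n}\otimes\bC^{2n}$. It commutes with $X\otimes1+1\otimes X$ for $X\in\G$. It also commutes with $\eta\otimes\eta$, because $\eta\G\eta=\G$.

\medskip

\noi The algebra $\G$ acts on matrices $Z$ through their graphs $\binom1Z$. The vector field of $X\in\G$ is
\be Z\mapsto(-Z,\ 1)\,X\binom1Z.\label{moe}\ee
For $X=\xi(Y)$ this is $Y-ZY^\dagger Z$, so the action preserves $V$. It preserves also $U(n)$ and the unit ball. A moment map $\mu$ will be $\G$-valued, with $-\tr\mu X$ the Hamiltonian of $X$. Writing $\mu_1=\mu\otimes1$ and $\mu_2=1\otimes\mu$, we fix the sign of $C$ so that equivariant moment maps satisfy $\{\mu_1,\mu_2\}=[C,\mu_1]$.

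\medskip

\noi{\bf Lemma 3}: {\it Let $P$ be a symplectic manifold with an equivariant moment map $\mu:P\to\G$ such that $\mu^2$ is a real constant $m$. Then the matrices (\ref{A}) on $P^N$ satisfy (\ref{skl}). The functions
\be \tau_l(u)=\tr\Lambda^lT(u),\qquad T(u)=L_0(u)L_1(u)\cdots L_{N-1}(u),\ee
and their complex conjugates all Poisson commute, for all $l$ and $u$.}

\begin{proof}
The product $2\mu_1\mu_2=(\mu_1+\mu_2)^2-2m$ commutes with $C$. Therefore
$$[C,(u+\mu_1)(v+\mu_2)]=(v-u)[C,\mu_1]=(v-u)\{\mu_1,\mu_2\}.$$
Shifting $u$ and $v$ by $d_x$ and multiplying by $\eta\otimes\eta$, we get (\ref{skl}). By the Leibniz rule $T$ obeys the same relation, so the traces of its powers commute, and so do the $\tau_l$. Finally, $\mu^\dagger=-\eta\mu\eta$ gives
$$L_x(u)^\dagger=\big((\bar u+d_x)^2-m\big)\,\eta L_x(\bar u)^{-1}\eta.$$
As $\det T$ is constant on $P^N$, the function $\overline{\tau_l(u)}$ is a constant multiple of $\tau_{2n-l}(\bar u)$ for generic $u$. The remaining values of $u$ follow by continuity.
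\end{proof}

\section{The Hamiltonian chain}

In this section and the next one, $V$ is a \emph{complex} subspace. The phase space of one site is the ball $\D=\{Z\in V:Z^\dagger Z<1\}$ with the K\"ahler form $\omega=\delta\theta$, where
\be\begin{aligned}\theta&=\ri\,\tr\big[(1-Z^\dagger Z)^{-1}(Z^\dagger\delta Z-\delta Z^\dagger Z)\big],\\ \omega&=2\ri\,\tr\big[(1-Z^\dagger Z)^{-1}\delta Z^\dagger\wedge(1-ZZ^\dagger)^{-1}\delta Z\big].\end{aligned}\label{ome}\ee
For $V=\Mat$ this is the standard description of the adjoint orbit of $SU(n,n)$ through $\ri\eta$. The moment map is
\be \mu=\ri\big(2E(1-Z^\dagger Z)^{-1}E^\dagger\eta-1\big),\qquad E=\binom1Z,\qquad \mu^2=-1.\ee
For general $V$, the restriction of $\mu$ to $\D$ takes values in $\G$. Indeed, $\mu(0)=\ri\eta=\frac12[\xi(g),\xi(\ri g)]$ for $g\in M$, and $Z$ is the image of $0$ under $\exp\xi(Y)$ with $Y=\sum_kZ(Z^\dagger Z)^k/(2k+1)\in V$. Thus Lemma 3 applies. We take $d_x=0$ and $x\in\bZ_N$.

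\medskip

\noi To compare $\D$ with $T^*M$, write an invertible $Z\in\D$ in the polar form $Z=gz$. By (\ref{tri}) we have $g\in M$, and $z$ is a Hermitian element of $g^{-1}V$. Define $c$, $s$ and $p\in\fa_g$ by
\be c=\frac{1+Z^\dagger Z}{1-Z^\dagger Z}=\sqrt5+\ri p,\qquad s=\sqrt{c^2-1}.\ee
The number $\sqrt5$ is chosen to make the limiting velocity of light equal to one. Substitution into (\ref{ome}) gives
\be \theta=\ri\,\tr\big[(c-1)g^{-1}\delta g\big]=\langle p,g^{-1}\delta g\rangle+\ri(\sqrt5-1)\,\tr g^{-1}\delta g.\label{the}\ee
The last term is closed. So \emph{the dense set of invertible elements of $\D$ is the open subset $c>1$ of $T^*M$ with its canonical symplectic form}. In this chart
\be L(u)=\hat g\begin{pmatrix}u+\ri c&\ri s\\ \ri s&-u+\ri c\end{pmatrix}\hat g^{-1},\qquad \hat g=\begin{pmatrix}1&0\\0&g\end{pmatrix}.\label{Lg}\ee

\noi Let $F=E(1+Z^\dagger Z)^{-1/2}$, which is an orthonormal frame of the graph of $Z$, and let $\ep=1/N$. We define the Hamiltonian of the chain by
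\be\begin{gathered} H_N=\frac1\ep\sum_xh_x,\qquad h_x=\tr W(c_x)-5\log|\det F_x^\dagger F_{x+1}|,\\ W(c)=\sqrt5\,c-5-5\log(c/\sqrt5).\end{gathered}\label{ham}\ee
It is smooth on $\D^N$, since $1+Z_x^\dagger Z_{x+1}$ is invertible.

\medskip

\noi{\bf Theorem 1}: {\it The Lax matrices of the chain satisfy (\ref{skl}), and $H_N$ commutes with all the $\tau_l(u)$. The function $H_N$ is proper and non-negative. It vanishes exactly on the constant configurations $Z_x=z_0g$, where $g\in M$ and $z_0=(\sqrt5-1)/2$. Every solution of the chain built on $V$ is a solution of the chain built on $\Mat$.}

\begin{proof}
At $u=\ri$ the matrix $L(\ri)=2\ri E(1-Z^\dagger Z)^{-1}E^\dagger$ has rank $n$. Hence
$$|\tau_n(\ri)|=\prod_x\frac{2^n|\det(1+Z_x^\dagger Z_{x+1})|}{\det(1-Z_x^\dagger Z_x)}=\prod_x\det(2c_x)\,|\det F_x^\dagger F_{x+1}|,$$
and therefore
\be \ep H_N=-5\log|\tau_n(\ri)|+\sqrt5\sum_x\tr c_x+\text{const}.\label{hta}\ee
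The first term commutes with the $\tau_l$ by Lemma 3. The second is proportional to the Hamiltonian of $\ri\eta\in\G$. Its flow conjugates all the $L_x$ by one and the same matrix, so it preserves the $\tau_l$ too.

We have $W\geq0$, with equality only at $c=\sqrt5$, that is, at $z=z_0$. Moreover, $\tr W(c)$ tends to infinity at the boundary of $\D$. The number $|\det F_x^\dagger F_{x+1}|$ is the product of the cosines of the principal angles between two graphs. It is at most one, with equality only if $Z_x=Z_{x+1}$. This proves the statements about $H_N$, and it shows that the flow is complete.

Finally, consider the chain built on $\Mat$ and write $\delta H_N=\sum_x\langle G_x,\delta Z_x\rangle$. By (\ref{hta}), $G_x$ is a linear combination of
$$Z_{x\pm1}(1+Z_x^\dagger Z_{x\pm1})^{-1},\qquad Z_x(1-Z_x^\dagger Z_x)^{-1},\qquad Z_x(1-Z_x^\dagger Z_x)^{-2}.$$
By (\ref{ome}), the velocity at each site is a constant multiple of
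$$(1-ZZ^\dagger)G(1-Z^\dagger Z)=G-(ZZ^\dagger G+GZ^\dagger Z)+Z(ZG^\dagger Z)^\dagger Z.$$
If all the $Z_x$ lie in $V$, so do all these matrices, by (\ref{tri}). The Hamiltonian vector field is thus tangent to the symplectic submanifold $\D^N$, where it agrees with the vector field of the restricted Hamiltonian.
\end{proof}

\section{Continuum limit of the chain}

We consider configurations with $H_N$ bounded independently of $N$. The constants implied by the symbol $O$ may depend on this bound, but not on $N$, $x$ or $t$. Both terms of $h_x$ are non-negative, so each is $O(\ep)$. For large $N$, every $Z_x$ is therefore invertible, and the matrices $p_x$ and $q_x=\log(g_x^{-1}g_{x+1})$ are uniformly small. We introduce the step functions
\be g^N=g_x,\qquad j_0^N=p_x/\ep,\qquad j_1^N=q_x/\ep\qquad\text{for}\quad x\ep\leq\sigma<(x+1)\ep.\ee
By (\ref{the}), the symplectic form of the chain is \emph{exactly} the form $\delta\Theta$ of (\ref{can}) evaluated on $(g^N,j_0^N)$.

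\medskip

\noi The density $h_x$ is a smooth function of $p_x$, $p_{x+1}$ and $q_x$. Near a ground state, the squares of the principal angles add up to $|Z_{x+1}-Z_x|^2/(1+z_0^2)^2$ in leading order, and $(1+z_0^2)^2=5z_0^2$. To first order, $g_x^{-1}(Z_{x+1}-Z_x)$ is the sum of the anti-Hermitian matrix $z_0q_x$ and the Hermitian matrix $z_{x+1}-z_x$. Since $W''(\sqrt5)=1$, we obtain
\be h_x=\frac12|p_x|^2+\frac12|q_x|^2+\frac\kappa2|p_{x+1}-p_x|^2+O(\rho_x^3),\label{qua}\ee
where $\kappa>0$ is a constant and $\rho_x^2=\sum_{|y-x|\leq1}(|p_y|^2+|q_y|^2)$. It follows that
\be \sum_x\rho_x^2=O(\ep),\qquad \sum_x\rho_x=O(1).\label{bnd}\ee
In particular, $j_0^N$ and $j_1^N$ are bounded in $L^2$.

\medskip

\noi{\bf Theorem 2}: {\it Take a sequence of solutions of the chain with $N\to\infty$ and $H_N$ bounded. Suppose that at $t=0$ the functions $g^N$ converge uniformly and the $j_0^N$ weakly in $L^2$, as they always do along a subsequence. Then $g^N$ converges, uniformly on bounded time intervals, to the finite energy solution $g$ of the sigma model with the limiting data. For every $t$, the currents $j_\nu^N$ converge to $j_\nu$ weakly in $L^2$.

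Conversely, every finite energy solution is such a limit with $H_N\to\mathcal E$, and in this case the currents converge strongly in $L^2$ for every $t$.}

\begin{proof}
By Theorem 1, we may use the equations of the chain built on $\Mat$. They follow from the action $\int\big(\sum_x\langle p_x,g_x^{-1}\dot g_x\rangle-H_N\big)dt$. Varying $p_x$ and using (\ref{qua}), we find
\be \ep\,g_x^{-1}\dot g_x=p_x-\kappa(p_{x+1}-2p_x+p_{x-1})+O(\rho_x^2).\label{e1}\ee
Next we vary $\delta g_x=\zeta_xg_x$ at fixed $p_x$. As $h_x$ depends on the $g$'s only through $g_x^{-1}g_{x+1}$, we have $\delta h_x=\langle\zeta_{x+1}-\zeta_x,b_x\rangle$ with $b_x=g_xq_xg_x^{-1}+O(\rho_x^2)$. This gives the exact conservation law
\be \ep\,\frac{d}{dt}(g_xp_xg_x^{-1})=b_x-b_{x-1}.\label{e2}\ee
We pass to the limit in the conservation law, as is usual for weak wave maps \cite{Sh}.

By (\ref{bnd}) and (\ref{e1}), the piecewise linear interpolations of the $g_x$ are bounded in $H^1(S^1)$ and uniformly Lipschitz in $t$ with values in $L^2$. The embedding $H^1\subset C^0$ is compact. So a subsequence of $g^N$ converges, uniformly on bounded time intervals, to a continuous $M$-valued map $g$ with derivatives in $L^\infty_tL^2_\sigma$.

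The step function with the values $\rho_x^2/\ep$ has $L^1$ norm $O(\ep)$, so all the quadratic remainders disappear in the limit. From $g_{x+1}-g_x=g_xq_x+O(\rho_x^2)$ we infer that $j_1^N\to g^{-1}\partial_\sigma g$ weakly for every $t$. By (\ref{e2}) and summation by parts, the pairing of $g^Nj_0^N(g^N)^{-1}$ with a smooth function of $\sigma$ is uniformly Lipschitz in $t$. Along a further subsequence, $j_0^N$ therefore converges weakly for every $t$ to some weakly continuous $j_0$.

The second difference in (\ref{e1}), divided by $\ep$, is $j_0^N(\sigma+\ep)-2j_0^N(\sigma)+j_0^N(\sigma-\ep)$, and it tends weakly to zero. Hence (\ref{e1}) becomes $g^{-1}\partial_tg=j_0$ and (\ref{e2}) becomes (\ref{eom}). By Lemma 2 the limit does not depend on the subsequence, so the whole sequence converges.

For the converse, let $g_x=g(0,x\ep)$, and let $p_x$ be the orthogonal projection to $\fa_{g_x}$ of the integral of $j_0(0,\cdot)$ over the $x$-th cell. The initial currents then converge strongly in $L^2$, and (\ref{qua}) gives $H_N\to\mathcal E$. At any other time, (\ref{qua}) and (\ref{bnd}) give
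$$\limsup_N\tfrac12\big(\|j_0^N\|_{L^2}^2+\|j_1^N\|_{L^2}^2\big)\leq\lim_N H_N=\mathcal E.$$
Since $\mathcal E$ is conserved, the weak convergence is strong.
\end{proof}

\noi It remains to recover the Lax matrix (\ref{lax}). Put
\be u=\la+\la^{-1},\qquad w(\la)=\ri\sqrt5+\la-\la^{-1},\qquad Q=\begin{pmatrix}\la&\la^{-1}\\ \ri&\ri\end{pmatrix}.\ee
Numerical $2\times2$ matrices act on $\bC^{2n}$ blockwise.

\medskip

\noi{\bf Theorem 3}: {\it Take configurations with $H_N$ bounded and with $j_\nu^N\to j_\nu$ weakly in $L^2$, for example those of Theorem 2 at any fixed time. Let $\mathrm{Im}\,\la>0$ and $x\ep\to\sigma\in(0,1]$. Then
\be w(\la)^{-x}\,Q^{-1}\hat g_0^{-1}\,L_0(u)\cdots L_{x-1}(u)\,\hat g_x\,Q\ \longrightarrow\ \begin{pmatrix}\Psi_\la(\sigma)&0\\0&0\end{pmatrix}.\label{B}\ee
In particular, the commuting lattice charges converge to those of the sigma model:
\be w(\la)^{-lN}\,\tr T(u)^l\ \longrightarrow\ \tr\Psi_\la(1)^l,\qquad l\geq1.\label{chg}\ee}

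\begin{proof}
We have $\ri c=\ri\sqrt5-p$ and $\ri s=2\ri-\frac{\sqrt5}2p+O(|p|^2)$. Formula (\ref{Lg}) therefore gives
\begin{gather*}\hat g_x^{-1}L_x\hat g_{x+1}=\ell-\begin{pmatrix}1&\sqrt5/2\\ \sqrt5/2&1\end{pmatrix}p_x+\ell\begin{pmatrix}0&0\\0&1\end{pmatrix}q_x+O(\rho_x^2),\\ \ell=\begin{pmatrix}u+\ri\sqrt5&2\ri\\2\ri&-u+\ri\sqrt5\end{pmatrix}.\end{gather*}
The columns of $Q$ are eigenvectors of the symmetric matrix $\ell$, with the eigenvalues $w=w(\la)$ and $w(\la^{-1})$. Since $\mathrm{Im}(\la-\la^{-1})>0$, the ratio $\vartheta=w(\la^{-1})/w$ satisfies $|\vartheta|<1$. Thus
$$w^{-1}Q^{-1}\hat g_x^{-1}L_x\hat g_{x+1}Q=\begin{pmatrix}1&0\\0&\vartheta\end{pmatrix}+B_x,\qquad B_x=O(\rho_x).$$
The first row of $Q^{-1}$ is $(\la,\ri)/(\la^2-1)$. Hence the upper left block of $B_x$ is, up to $O(\rho_x^2)$,
$$\frac{-(\la^2-1+\ri\sqrt5\la)\,p_x-w\,q_x}{w\,(\la^2-1)}=\frac{q_x+\la p_x}{1-\la^2}=\ep\A^N_x.$$
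Here $\A^N$ is the matrix (\ref{lax}) built from the currents $j_\nu^N$.

Let $X_x$ be the left hand side of (\ref{B}), and let $X_x'$ and $X_x''$ consist of its first and its last $n$ columns. By (\ref{bnd}), the $X_x$ are uniformly bounded. Therefore $|X''_{x+1}|\leq|\vartheta||X''_x|+O(\rho_x)$, which implies
$$X_x''=O(|\vartheta|^x+\sqrt\ep),\qquad \sum_x|X_x''|^2=O(1).$$
For the other columns we have
$$X'_{x+1}=X'_x\,e^{\ep\A_x^N}+O\big(\rho_x^2+\rho_x|X_x''|\big).$$
By the Cauchy--Schwarz inequality, the errors add up to $O(\sqrt\ep)$. All products of consecutive factors $e^{\ep\A^N_x}$ are uniformly bounded. So $X'_x=\binom{\Psi^N(x\ep)}{0}+O(\sqrt\ep)$, where $\Psi^N$ is the parallel transport of $\A^N$.

The $\Psi^N$ are bounded in $H^1$ and $\A^N\to\A$ weakly. Every uniform limit point of $\Psi^N$ thus solves $\partial_\sigma\Psi=\Psi\A$, so $\Psi^N\to\Psi_\la$ uniformly. This proves (\ref{B}). The case $x=N$ gives (\ref{chg}).
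\end{proof}

\noi{\bf Remark 1}: The monodromy is analytic for $\la\neq\pm1$, so the upper half plane contains all its information. The proof also shows where the non-ultralocality comes from. To isolate the block $\A(\la)$, one needs the field dependent gauge transformation $\hat g_x$, which couples neighbouring sites. One also needs the matrix $Q$, which degenerates at the branch points $\la=\pm1$. Accordingly, $du/d\la=1-\la^{-2}$ is, up to normalization, the twist function of the principal chiral model \cite{DMV}.

\section{The space-time lattice}

Now $V$ is any real triple system and $N$ is even. For a field $g_{k,x}\in M$, $(k,x)\in\bZ\times\bZ_N$, we consider the equation
\be f(g_{k,x},g_{k+1,x})+f(g_{k,x},g_{k-1,x})=f(g_{k,x},g_{k,x+1})+f(g_{k,x},g_{k,x-1}).\label{dis}\ee
For $n=1$, the substitution $g\to(-1)^{k+x}g$ turns it into the discrete Toda equation associated with the cross-ratio system \cite{BS}. To put (\ref{dis}) into Hamiltonian form, set $e=(-1)^{k+x}$ and
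\be\begin{aligned} \pi_{k,x}&=f(g_{k,x},g_{k+1,x})-f(g_{k,x},g_{k,x+e})\\&=-f(g_{k,x},g_{k-1,x})+f(g_{k,x},g_{k,x-e}).\end{aligned}\label{mom}\ee
The equality of the two lines is (\ref{dis}). By Lemma 1, $(g_{k,x},\pi_{k,x})\in T^*M$. The step $k\to k+1$ acts separately on the pairs of sites $(x,x+1)$ with $k+x$ even. On each pair it is the map $R:(g,\pi;h,\varpi)\mapsto(g',\pi';h',\varpi')$ determined by
\be\begin{aligned}\pi&=f(g,g')-f(g,h),&\qquad\pi'&=-f(g',g)+f(g',h'),\\ \varpi&=f(h,h')-f(h,g),&\varpi'&=-f(h',h)+f(h',g').\end{aligned}\label{R}\ee
By Lemma 1, the left column determines $g',h'\in M$ uniquely. So $R$ is a rational map, defined whenever $g+h$ and $g'+h'$ are invertible.

\medskip

\noi By (\ref{moe}), the cotangent lift of the action of $\G$ on $M$ has the moment map
\be \mu(g,\pi)=\binom1g\,\pi\,(-1,\ g^{-1})=-\xi(g\pi)-\tfrac12[\xi(g),\xi(g\pi)].\ee
The second expression shows that $\mu\in\G$, and the first that $\mu^2=0$. At the time $k$ we use the Lax matrices (\ref{A}) with $\mu_x=\mu(g_{k,x},\pi_{k,x})$ and $d_x=2(-1)^{k+x}$.

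\medskip

\noi{\bf Theorem 4}: {\it The evolution (\ref{dis}) preserves the canonical symplectic form of $(T^*M)^N$. The Lax matrices satisfy (\ref{skl}) at each time, and the commuting functions $\tau_l(u)$ do not depend on $k$ along any solution.}

\begin{proof}
The function $K(g,h)=-4\log|\det(g+h)|$ has the differential $\langle f(g,h),h^{-1}\delta h-g^{-1}\delta g\rangle$. Equations (\ref{R}) thus say that
$$K(g,g')+K(h,h')-K(g,h)-K(g',h')$$
is a generating function of $R$, so $R$ is symplectic. (Its four terms are a classical counterpart of the factorized $R$-operators of \cite{DM}.) Relation (\ref{skl}) follows from Lemma 3.

For unitary $a,b$ with $a-b$ invertible, let $\Pi_{a,b}$ be the projector onto the graph of $a$ along the graph of $b$. Explicitly,
$$\Pi_{a,b}=\binom1a(a-b)^{-1}(-b,\ 1)=\Pi_{a,-a}-\tfrac14\mu\big(a,f(a,-b)\big).$$
Put $A=\Pi_{g,-g'}$, $B=\Pi_{-h,h'}$, $X=\Pi_{g,-h}$ and $Y=\Pi_{-g',h'}$. As $\Pi_{b,a}=1-\Pi_{a,b}$, equations (\ref{R}) give
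\begin{align*}-\tfrac14\mu(g,\pi)&=A-X,&-\tfrac14\mu(-g',\pi')&=A+Y-1,\\ -\tfrac14\mu(-h,\varpi)&=B+X-1,&-\tfrac14\mu(h',\varpi')&=B-Y.\end{align*}
Comparing images and kernels, we see that $AX=X$, $XB=0$, $AY=0$ and $YB=Y$. Hence, for every $v$,
$$(v+A-X)(v+B+X)=(v+A)(v+B)=(v+A+Y)(v+B-Y).$$
With $v=-(u+2)/4$ this reads
\be\begin{aligned}&\big(u+2+\mu(g,\pi)\big)\big(u-2+\mu(-h,\varpi)\big)\\&\qquad=\big(u-2+\mu(-g',\pi')\big)\big(u+2+\mu(h',\varpi')\big).\end{aligned}\label{ref}\ee
Since $\mu(-g,\pi)=\eta\mu(g,\pi)\eta$, identity (\ref{ref}) says that one time step replaces $L_xL_{x+1}$ by $\eta L_xL_{x+1}\eta$ whenever $k+x$ is even. The conjugacy invariants of $T(u)$ are therefore conserved.
\end{proof}

\noi{\bf Theorem 5}: {\it Let $g$ be a smooth solution of the sigma model, let $t_1>0$ and $\ep=1/N$. For large even $N$, the solution of (\ref{dis}) with $g_{k,x}=g(k\ep,x\ep)$ for $k=0,1$ exists for $0\leq k\ep\leq t_1$. It satisfies, uniformly,
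\be g_{k,x}=g(k\ep,x\ep)+O(\ep^2),\qquad \pi_{k,x}=\ep\big(j_0-(-1)^{k+x}j_1\big)(k\ep,x\ep)+O(\ep^2).\label{cv}\ee
For $u=\la+\la^{-1}$ with $\la\neq0,\pm1$, the matrix $(u^2-4)^{-N/2}\,T(u)$ is conjugate to
\be\begin{pmatrix}\Psi_\la(1)&0\\0&\Psi_{1/\la}(1)\end{pmatrix}+O(\ep).\label{C}\ee}

\begin{proof}
We first prove stability. The map $R$ is smooth near the compact set $\pi=\varpi=0$, $|g-h|\leq1$, on which it simply exchanges $g$ and $h$. Evaluate (\ref{ref}) at $u=\mp2$ and take the upper left block. This shows that $\varpi'-\pi$ and $\pi'-\varpi$ are of second order in $(\pi,\varpi)$. Introduce the right and left moving variables
$$y=(g,\pi/\ep),\quad y'=(h',\varpi'/\ep),\qquad \tilde y=(h,\varpi/\ep),\quad \tilde y'=(g',\pi'/\ep).$$
By Taylor's formula, $R$ takes the form
\be y'=y+\ep\,\Phi(y,\tilde y,\ep),\qquad \tilde y'=\tilde y+\ep\,\tilde\Phi(y,\tilde y,\ep).\label{sch}\ee
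The functions $\Phi,\tilde\Phi$ are Lipschitz on bounded sets with $|g-h|\leq1$, uniformly for small $\ep$.

Next we insert the samples $g(k\ep,x\ep)$ into (\ref{dis}). At a fixed central point, the difference of the two sides is a smooth even function of $\ep$. It equals $\ep^2(\partial_tj_0-\partial_\sigma j_1)+O(\ep^4)=O(\ep^4)$. So the samples, with momenta given by the first line of (\ref{mom}), satisfy (\ref{sch}) up to $O(\ep^3)$. Let $\Delta_k$ be the largest distance at the time $k$ between their variables $y,\tilde y$ and those of the lattice solution. Then $\Delta_0=0$ and, as long as $\Delta_k$ is small,
$$\Delta_{k+1}\leq(1+O(\ep))\Delta_k+O(\ep^3).$$
By induction, the lattice solution exists and $\Delta_k=O(\ep^2)$ for $k\ep\leq t_1$. This proves (\ref{cv}).

Finally, for $k+x$ even, (\ref{cv}) gives
\begin{gather*}\frac{\hat g_x^{-1}L_xL_{x+1}\hat g_{x+2}}{u^2-4}=1+\ep\,m_+(j_0+j_1)+\ep\,m_-(j_0-j_1)+O(\ep^2),\\ m_\pm=\frac1{u\mp2}\begin{pmatrix}-1&\mp1\\ \pm1&1\end{pmatrix}\pm\begin{pmatrix}0&0\\0&1\end{pmatrix}.\end{gather*}
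The column $(\la,-1)^T$ is an eigenvector of $m_\pm$ with the eigenvalue $\pm1/(1\mp\la)$. The same holds with $\la^{-1}$ in place of $\la$. In the basis of these two vectors the right hand side becomes
$$1+2\ep\,\mathrm{diag}\big(\A(\la),\A(\la^{-1})\big)+O(\ep^2).$$
The product of $N/2$ such factors gives (\ref{C}).
\end{proof}

\noi{\bf Remark 2}: By (\ref{cv}), the canonical one-form $\sum_x\langle\pi_x,g_x^{-1}\delta g_x\rangle$ tends to $\Theta$ on smooth variations, since the alternating terms cancel. Equation (\ref{dis}) also has rapidly oscillating solutions, and we have no positive energy to exclude them. This is why Theorem 5 is restricted to smooth data, whereas Theorem 2 covers all solutions of bounded energy.

\section{Particular targets}

We now list the triple systems which give the familiar models.

\begin{enumerate}

\item {\it Free boson.}

For $V=\bC$ and $g=e^{\ri\phi}$, the Hamiltonian (\ref{ham}) is, up to a constant,
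$$\frac1\ep\sum_x\Big[\sqrt5\,c_x-\frac52\log\big(1+c_xc_{x+1}+s_xs_{x+1}\cos(\phi_{x+1}-\phi_x)\big)\Big].$$
This is a lattice nonlinear Schr\"odinger model at finite density, and the free boson is its sound wave.

\item {\it Principal chiral model on $U(n)$ and $SU(n)$.}

For $V=\Mat$, all five theorems apply, with $\G=su(n,n)$. In the continuum the phase of $\det g$ is a free boson. It decouples from the $SU(n)$ model and contributes a scalar factor to the monodromy. Any compact group embeds into some $U(n)$ as a totally geodesic submanifold. The solutions and the monodromy of its chiral model are therefore also limits of this chain. For the exceptional groups this is all we obtain, since the lattice phase space is then that of the larger model.

\item {\it Principal chiral model on $SO(n)$ and $Sp(m)$.}

Take for $V$ the real matrices, or the quaternionic $m\times m$ matrices with $n=2m$. Theorems 4 and 5 give a regularization on the phase space $(T^*G)^N$ of the group $G$ itself. This includes $SU(2)=Sp(1)$, the case considered in \cite{FR}, now with its canonical bracket.

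\item {\it The $O(d)$ sigma model.}

Let $V$ be the real span of $d$ Hermitian Dirac matrices. Then $M=S^{d-1}$, and (\ref{dis}) says that the vector
$$\sum_\pm\left(\frac{\vec n_{k\pm1,x}}{1+\vec n_{k,x}\cdot\vec n_{k\pm1,x}}-\frac{\vec n_{k,x\pm1}}{1+\vec n_{k,x}\cdot\vec n_{k,x\pm1}}\right)$$
is parallel to the unit vector $\vec n_{k,x}$. The complex span gives $M=(S^1\times S^{d-1})/\bZ_2$. Theorems 1--3 then provide a Hamiltonian chain for the $O(d)$ model together with a free boson.

\item {\it The other classical symmetric spaces.}

The complex symmetric and antisymmetric matrices give $U(n)/O(n)$ and $U(2m)/Sp(m)$, to which all five theorems apply. The Hermitian matrices over $\bR$, $\bC$ and $\mathbb H$ give all the Grassmannians, including $\bC P^{n-1}$. The anti-Hermitian matrices over $\bR$ (of even size) and over $\mathbb H$ give $SO(2m)/U(m)$ and $Sp(m)/U(m)$. Theorems 4 and 5 apply to these five series. Together with the groups, this exhausts the ten classical series of compact symmetric spaces.

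\end{enumerate}

\end{document}
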